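\documentclass[twocolumn,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\prob}{{\sf prob}}
\newcommand{\E}{{\sf E}}
\begin{document}

\title{A Three-State Stochastic Strategy for the Minority Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a win-stay lose-shift strategy for the Minority Game in which each player keeps a counter with three values and tosses a fair coin on changing sides. The rule has no parameter and does not involve the number $N$ of players. From every initial configuration it reaches the smallest possible loss, $\sigma^2=1$, within $2\log_2N+9$ steps on average, and keeps it forever. It is shown that two internal states are not enough and that the time is optimal up to a constant factor. For players who know $N$ and have more memory, the same mechanism leads in $O(\log^2N)$ steps to a cycle with $\sigma^2=1$ and equal payoffs for all. The best previous time for this was linear in $N$, and the new one is optimal up to a factor $\log\log N$.
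\end{abstract}

\maketitle

\section{Introduction}

Agents who compete for a limited resource often have to coordinate without talking to each other. How well they can do so by learning from past outcomes is the subject of the El Farol problem \cite{Arthur} and of the Minority Game derived from it \cite{CZ}. We use the game in the following form:
\begin{itemize}
\item There are $N=2M+1$ players with the same strategy and independent private coins.
\item In step $t=0,1,\dots$ player $i$ chooses a side $\sigma_i(t)=\pm1$. With $A(t)=\sum_i\sigma_i(t)$, the players on the majority side $S(t)={\rm sign}\,A(t)$ lose and the others win.
\item Only $S(t)$ is announced. The attendance $A(t)$ remains unknown.
\item The global loss is the time average $\sigma^2=\langle A^2\rangle_t$. Since $N$ is odd, $\sigma^2\ge1$.
\end{itemize}

Reents, Metzler and Kinzel \cite{RMK} let winners stay and losers switch with probability $p$. For $p=2x/N$ and large $N$ they obtained
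\begin{equation}\label{rmk}
\sigma^2=1+4x+\tfrac43x^2 .
\end{equation}
This loss is bounded, but $p$ has to be tuned to $N$, a drawback stressed in Ref.~\cite{Challet}. The rule is also slow. If all players start on one side, half of them have to leave, which takes about $N\ln2/(2x)$ steps. This time diverges as (\ref{rmk}) approaches the optimum.

Later strategies are faster but need more. Dhar, Sasidevan and Chakrabarti \cite{DSC} reach $|A|=1$ in about $\log\log N$ steps by announcing $A(t)$. Biswas et al.\ \cite{Biswas} avoid this by letting $p$ decay from a value adapted to $N$, and find a time of order $\log N$ by simulations and a mean-field argument. Such a schedule needs a common starting time and cannot repair a later disturbance. Rajpal and Dhar \cite{RD} use $N$ and $A(t)$ to reach a cycle in which every player wins $M$ out of any $N$ consecutive steps. Their method takes about $M/\ln2$ steps, and they leave open whether this can be improved.

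\section{The Model}

The strategy studied here needs neither the attendance, nor $N$, nor a clock. Each player has a counter $c_i\in\{1,2,3\}$, the number of consecutive losses after which she will leave her side:
\begin{itemize}
\item A winner stays and sets $c_i=3$.
\item A loser with $c_i>1$ stays and lowers $c_i$ by one.
\item A loser with $c_i=1$ switches sides and sets $c_i=1$ or $c_i=2$ with probability $1/2$ each.
\end{itemize}
The initial sides and counters are arbitrary. Switching after a run of losses goes back to Robbins' rule for the two-armed bandit \cite{Robbins} and to Krinsky's automaton \cite{Tsetlin}. What matters here is the random value of the counter on arrival, which is always smaller than that of a winner.

The analysis rests on an auxiliary process that we call the \emph{search}. It is a form of randomized selection by repeated splitting \cite{Hoare,Capetanakis}, and keeping a resource after a success is familiar from channel allocation \cite{CF}. Some players are \emph{settled}, $F_+$ of them on side $+1$ and $F_-$ on side $-1$, where
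\begin{equation}\label{inv}
F_+\le M,\qquad F_-\le M .
\end{equation}
The other $a=N-F_+-F_-$ players are \emph{undecided}. In each step the undecided players choose a side by a fair coin, and those who win settle where they are. Let $a_n$ be their number after $n$ steps.

A winning side holds at most $M$ players, so (\ref{inv}) is preserved. Hence $a_n\ge1$, and $a_n=1$ means $F_+=F_-=M$. Wherever the undecided players go, the majority has at most $M+a$ members. Thus $|A|\le2a-1$, or
\begin{equation}\label{Abound}
A^2-1\le4a(a-1).
\end{equation}
Two players can both remain undecided only by choosing the same side. Counting pairs gives
\begin{equation}\label{pairs}
\E\,[a_n(a_n-1)]\le N^2\,2^{-n}.
\end{equation}

We also need the probability that the search is unfinished. Read the coins of each undecided player as the binary digits of a uniform number in $[0,1]$, with digit $1$ for side $+1$. The players still undecided after $n$ steps share their first $n$ digits. Those who have settled on $+1$ have larger numbers, and those who have settled on $-1$ have smaller ones.

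Let $m_\pm=M-F_\pm$ at the start, so that $a_0=m_++m_-+1$. By (\ref{inv}) at most $m_\pm$ further players settle on side $\pm1$. The player with the $(m_++1)$th largest number therefore never settles. If $a_n>1$, one of her two neighbors in this ranking is undecided too, and their numbers differ by at most $2^{-n}$. A given gap between consecutive order statistics of $a_0$ uniform numbers exceeds $\delta$ with probability $(1-\delta)^{a_0}\ge1-N\delta$. Hence
\begin{equation}\label{tail}
\prob(a_n>1)\le2N\,2^{-n}.
\end{equation}

\section{Solution for three states}\label{three}

We now show that the counters start a search from any configuration and then carry it out. Call $t\ge1$ a \emph{turning time} if $S(t)\ne S(t-1)$, and denote these times by $t_0<t_1<\dots$. If one side loses in steps $0$, $1$ and $2$, nobody joins it and all its counters run out, so it is empty in step $3$. Thus $t_0\le3$.

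At a turning time $t$ there are three kinds of players:
\begin{itemize}
\item The winners of step $t-1$ are on side $S(t)$ and have $c=3$. There are at most $M$ of them.
\item The winners of step $t$ are on side $-S(t)$. There are at most $M$ of them as well.
\item All others have just arrived on side $S(t)$. Their counters are fresh fair coins, which have not yet influenced any decision.
\end{itemize}
Regard the first two kinds as settled and the third as undecided. Then (\ref{inv}) holds.

In step $t+1$ all settled players are still in place. The undecided players with $c=1$ have moved and those with $c=2$ have not. Each of them is therefore on either side with probability $1/2$, independently, as in a step of the search. There are two possible outcomes.

If $S(t+1)=-S(t)$, then $t+1$ is the next turning time. The undecided players who stayed have won and count as settled. Those who moved have lost and are the new arrivals.

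If $S(t+1)=S(t)$, the undecided players who moved have won. Those who stayed have lost for the second time, so they all switch. The settled players on side $S(t)$ still have $c=1$ in step $t+2$ and remain. They are now alone, and by (\ref{inv}) they win. So $t+2$ is the next turning time, and the new arrivals are again the undecided players who lost in step $t+1$.

In both cases exactly one step of the search has been performed. Consequently $t_n\le3+2n$, and the number of arrivals at time $t_n$ is the variable $a_n$. Only these players move between $t_n$ and $t_{n+1}$, and $a_n$ never increases. Therefore (\ref{Abound}) holds with $a=a_n$ for all $t\ge t_n$, and (\ref{pairs}) gives
\begin{equation}\label{decay}
\E\,[A(t)^2]\le1+4N^2\,2^{-\lfloor(t-3)/2\rfloor}\qquad(t\ge3).
\end{equation}

Let $T$ be the first time from which $|A(t)|=1$ holds forever. By (\ref{tail}), $\prob(T>3+2n)\le2N2^{-n}$. The mean length of the search is at most $\sum_{n\ge0}\min(1,2N2^{-n})\le\log_2N+3$. We arrive at our main result: for every odd $N$ and every initial configuration,
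\begin{equation}\label{main}
\sigma^2=1\ \text{ almost surely},\qquad \E\,T\le2\log_2N+9 .
\end{equation}

In the final state $M$ players sit on each side, and the last one moves back and forth after independent stays of one or two steps. She always loses, and every other player wins half of the time. This state appears in Ref.~\cite{Biswas}, where the single random player is put in by hand, and in simulations of Q-learning agents \cite{Zheng}. We return to her payoff in Sec.~\ref{fair}.

\section{Lower bounds for memory and time}

Can a simpler rule do the same? Consider any rule with two internal states, in which the state and the outcome (win or loss) determine the probabilities of the move (stay or switch) and of the new state. These probabilities may depend on $N$. Rules without an internal state, like that of Ref.~\cite{RMK}, are a special case.

Let $N\ge5$, and suppose that $\sigma^2=1$ for every initial configuration. The configurations form a finite Markov chain, and $|A|=1$ throughout each of its closed communicating classes. Fix such a class $\mathcal C$. Two facts will be used:
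\begin{itemize}
\item[(i)] In $\mathcal C$, two or more players on one side can never have the choice between all staying and all switching while the other moves are kept fixed. The resulting values of $A$ would differ by at least $4$.
\item[(ii)] If all players start on the same side and in the same state, they must be able to split up. Otherwise they all lose forever.
\end{itemize}

Suppose first that some state $b$ allows a loser both moves. By (i), a configuration of $\mathcal C$ has at most one loser in such a state. The other state $b'$ is thus held by at least $M\ge2$ losers and prescribes their move. By (ii), a loss in $b'$ can lead to $b$. Let all losers in $b'$ pass to $b$, and let the remaining loser, if any, make the same move as they do. These $M+1$ players lose again, at least $M$ of them in state $b$. This is a contradiction.

So both states prescribe the move of a loser. By (ii), the two moves are opposite, one state $b$ can lead to either state after a loss, and the other state $b'$ can lead to $b$. The losers form a $b$-group of size $y$ and a $b'$-group of size $y'=M+1-y$, which go to opposite sides.

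Suppose $y\le1$ throughout $\mathcal C$. The $b'$-group has at least $M$ members and can pass to $b$ as a whole, so it must win the next step. Hence $y'=M$ and $y=1$ throughout $\mathcal C$. But the single player in state $b$ loses again and her new state is free, so the next $y$ can take two values. This is impossible.

There remains the case that $y\ge2$ in some configuration of $\mathcal C$. Such a $b$-group can be put entirely into either state, so by (i) its following move must be the same in both. This has two consequences: the group wins, and winners make one fixed move regardless of their state. The $M$ winners therefore always move as a block, and always to the side of the same group. This must be the $b'$-group, because a $b$-group with $y\ge2$ wins.

It follows that $y'\le1$ and $y\ge M\ge2$ throughout $\mathcal C$. The $b$-group thus always wins, so $y=M$ and $y'=1$. Now let its members pass to a common state and, after their win, again to a common state. In that second transition let the loser in state $b'$ pass to $b$. These $M+1$ players are the next losers, and among them $y'$ is $0$ or $M$. This last contradiction shows that three states are necessary for (\ref{main}).

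For the time we allow any strategy, with unlimited memory and knowledge of $N$, and start all players in the same state. Fix a sequence $h$ of $t$ signs, and imagine that $h$ is announced whatever the players do. They then act independently and with identical distributions. Denote probabilities in this fictitious game by $\prob_h$. Whenever the real game produces $h$, the two games coincide. So for every event $\mathcal E$ that depends on the players' decisions after $t$ announcements,
\begin{equation}\label{union}
\prob(\mathcal E)\le2^t\max_h\prob_h(\mathcal E).
\end{equation}
If each player independently chooses $+1$ with probability $q$, then $|A|=1$ has probability $\binom NM[q(1-q)]^M\le2/\sqrt{\pi M}$. Therefore
\begin{equation}
\prob(|A(t)|=1)\le\frac{2^{t+1}}{\sqrt{\pi M}} .
\end{equation}
Every strategy needs $\frac12\log_2N-O(1)$ steps, and (\ref{main}) is asymptotically within a factor of four of this.

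\section{Solution for equal payoffs}\label{fair}

A small change of the rule removes the permanent loser. Let a switching player draw $c=3$ with probability $\epsilon\in(0,1)$, and $c=1$ or $2$ with probability $(1-\epsilon)/2$ each.

If all draws happen to be $3$, the whole majority has $c=3$ at the next turning time and leaves together three steps later. From then on all players move in unison. The configuration with all $\sigma_i=+1$ and all $c_i=3$ can thus be reached from every other one. The stationary distribution is then unique, hence symmetric under permutations, and all players win with the same frequency.

To bound the loss, let $g(u)=N^2$ for $u\le2$ and $g(u)=4N^22^{-\lfloor(u-3)/2\rfloor}$ for $u\ge3$, so that $\sum_ug(u)=19N^2$. In any step, a $3$ is drawn with probability at most $\epsilon N$. A path without such draws is at most as probable as it is for $\epsilon=0$. Decomposing according to the last draw of a $3$ and using (\ref{decay}), we get
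\begin{equation}
\E\,[A(t)^2]\le1+g(t)+19\,\epsilon N^3 .
\end{equation}
For $\epsilon\le N^{-4}$ this gives equal payoffs, $\sigma^2\le1+19/N$, and an expected loss of $1+O(1/N)$ after $O(\log N)$ steps from any start. The conflict between loss and speed in (\ref{rmk}) has disappeared.

Players who know $N$, start together and have more memory can be exactly fair and exactly efficient at once. Call timetables $v_1,\dots,v_N\in\{\pm1\}^N$ a \emph{perfect cycle} if
\begin{equation}\label{cycle}
\sum_iv_i(\tau)=1\ \text{ for all }\tau,\qquad
\sum_\tau v_i(\tau)=1\ \text{ for all }i .
\end{equation}
When they are played periodically, $|A|=1$ in every step and each player wins $M$ of any $N$ consecutive steps. Any cycle with these properties and an agreed losing side in each step takes the form (\ref{cycle}) after relabeling the sides. The cycle of Ref.~\cite{RD} has $M+2$ different timetables, which have to be handed out one after the other. We show that $O(\log N)$ are enough.

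Let $e_1\dots e_k$ be the binary digits of $M$, with $e_1=1$. Put $h_0=0$ and $h_j=2h_{j-1}+e_j$, so that $h_k=M$. One player is the \emph{pivot}. The others form groups $G_j^+$ and $G_j^-$, $j=1,\dots,k$, with
\begin{equation}
|G_j^\pm|=h_j-h_{j-1}=h_{j-1}+e_j .
\end{equation}
The cycle consists of blocks $j=0,\dots,k$ of lengths $w_0=N+1-2^k$ and $w_j=2^{k-j}$ for $j\ge1$. These add up to $N$, and all but $w_k$ are even. In block $j$,
\begin{itemize}
\item the groups $G_i^\pm$ with $i=j$ play $+1$, and those with $i<j$ play $-1$;
\item for $i>j$, the groups $G_i^\pm$ play $\pm1$ in the odd steps of the block and $\mp1$ in the even steps;
\item the pivot plays $+1$ if $j=0$, and $1-2e_j$ otherwise.
\end{itemize}

The groups with $i>j$ cancel each other. So $A=1$ in block $0$, and in block $j\ge1$
\begin{equation}
A=2(h_{j-1}+e_j)-2h_{j-1}+(1-2e_j)=1 .
\end{equation}
For a member of $G_j^\pm$ the blocks before $j$ sum to zero, and the rest sum to $2^{k-j}-(2^{k-j}-1)=1$. For the pivot the sum is $w_0+\sum_{j\ge1}2^{k-j}(1-2e_j)=N-2M=1$. Thus (\ref{cycle}) holds.

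The roles are assigned by $2k-1$ searches of $L=\lceil\log_2(4k^2N)\rceil$ steps each. The first search starts with everybody undecided. It yields the pivot and two sets $P^\pm$ of size $M$.

For $j=1,\dots,k-1$, let $H^\pm=G_1^\pm\cup\dots\cup G_{j-1}^\pm\subset P^\pm$, which have size $h_{j-1}$. For each sign $s$ a search is run in which
\begin{itemize}
\item the players of $P^s\setminus H^s$ are undecided;
\item those of $P^{-s}\setminus H^{-s}$ are settled on side $+1$;
\item those of $H^+\cup H^-$ and the pivot are settled on side $-1$.
\end{itemize}
Condition (\ref{inv}) holds, since $F_+=M-h_{j-1}$ and $F_-=2h_{j-1}+1\le2\lfloor M/4\rfloor+1\le M$. (This stage occurs only for $M\ge2$.) A finished search has $F_+=M$, so exactly $h_{j-1}$ undecided players have settled on side $+1$. They form $G_j^s$, together with the last undecided player if $e_j=1$. Finally, the rest of $P^s$ forms $G_k^s$. Each player can follow these instructions from her own record.

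If a search leaves several players undecided, they all follow the instruction meant for the last one. Everybody then still has a role, but the group sizes may be wrong. By (\ref{tail}) this happens with probability at most $(2k-1)\,2N2^{-L}<1/k$.

Although $A$ is not announced, the outcome can be checked. The cycle contains at most $2k+1$ different steps, and the players try each of them once. Every timetable sums to $1$, so $\sum_\tau A(\tau)=N$ whatever the group sizes are. If $+1$ is the majority in all trials, then $A(\tau)\ge1$ for all $N$ values of $\tau$, which forces $A(\tau)=1$. In this case the players start the cycle. Otherwise they all see the failure and begin again.

Since $k\le\log_2N$, the time $T_c$ needed to form a perfect cycle satisfies, for $k\ge2$,
\begin{equation}\label{Tc}
\E\,T_c\le\frac{(2k-1)L+2k+1}{1-1/k}=(2+o(1))(\log_2N)^2 .
\end{equation}
For $N=10^6+1$ we have $k=19$ and $L=31$, and the bound is below $1300$ steps. The formula of Ref.~\cite{RD} gives about $7\times10^5$.

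\section{Lower bound for the cycle}

The second logarithm in (\ref{Tc}) cannot be removed. Take any strategy, with all players starting in the same state. Suppose that after $t$ steps each player fixes her timetable, and that (\ref{cycle}) holds with probability at least $1/2$. By (\ref{union}) it suffices to bound the probability of (\ref{cycle}) for independent $v_i$ with a common, arbitrary distribution $\mu$. Let $N$ be large and $r=\lfloor\ln N/(2\ln\ln N)\rfloor$.

We first show that a perfect cycle cannot be close to having rank $r$, by a determinant argument of the kind used for regular hypergraphs \cite{AV}. Suppose that all but $m$ of the timetables lie in a linear subspace of dimension at most $r$. From these $N-m$ timetables choose a basis $u_1,\dots,u_d$ of their span, and write their sum as $\sum_jz_ju_j$. By (\ref{cycle}), each component of this vector has modulus at most $m+1$, and summing the components gives $\sum_jz_j=N-m$.

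Choose $d$ components on which the $u_j$ remain independent. The corresponding determinant is a nonzero integer. Cramer's rule and Hadamard's inequality then give $|z_j|\le(m+1)d^{d/2}$, so that
\begin{equation}\label{rank}
N-m\le(m+1)\,r^{r/2+1}\le(m+1)\,r\,N^{1/4}.
\end{equation}
This is impossible for $m\le2\sqrt N$.

If $\mu$ gives weight at least $1-N^{-1/2}$ to some subspace of dimension at most $r$, then (\ref{cycle}) requires more than $2\sqrt N$ timetables outside it. By Chernoff's bound, this has probability at most $e^{-\sqrt N/3}$.

Otherwise we use the following form \cite{FJZ} of Hal\'asz's inequality \cite{Halasz}. Let a family of real vectors $b_i$ contain $\ell$ disjoint subfamilies of rank $r$, with $\ell$ even, and let $\eta_i$ be independent fair signs. Then $\sum_i\eta_ib_i$ takes any given value with probability at most $[2^{-\ell}\binom{\ell}{\ell/2}]^r\le\ell^{-r/2}$.

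Draw two independent timetables $v_i',v_i''$ for each player, and select one of them by $\eta_i$:
\begin{equation}
v_i=\tfrac12(v_i'+v_i'')+\eta_ib_i,\qquad b_i=\tfrac12(v_i'-v_i'').
\end{equation}
Reveal the $b_i$ one at a time. Add $b_i$ to the current subfamily if it is independent of the vectors already there, and start a new subfamily once there are $r$ of them. The current subfamily and $v_i''$ span at most $r$ dimensions. So $v_i'$ lies outside their span, and $b_i$ is added, with conditional probability at least $N^{-1/2}$.

Except with probability $e^{-\sqrt N/8}$, at least $\sqrt N/2$ vectors are added. This gives $\ell=2\lfloor\sqrt N/(4r)\rfloor$ complete subfamilies. The first condition in (\ref{cycle}) prescribes the value of $\sum_i\eta_ib_i$. For every $\mu$ the probability of (\ref{cycle}) is therefore at most
\begin{equation}
\ell^{-r/2}+e^{-\sqrt N/8}=\exp\left[-\left(\tfrac18-o(1)\right)\frac{\ln^2N}{\ln\ln N}\right].
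\end{equation}
Inserting this into (\ref{union}), we obtain
\begin{equation}\label{Tclow}
t\ge\left(\tfrac18-o(1)\right)\frac{(\log_2N)^2}{\log_2\log_2N}.
\end{equation}
Forming a perfect cycle thus takes longer than reaching $\sigma^2=1$, by a factor of almost $\log N$.

\section{Concluding remarks}

The three-state rule also applies to a bar whose capacity $C\in\{0,\dots,N-1\}$ is unknown to the players. Let side $+1$ win if it holds at most $C$ players, and side $-1$ otherwise. With (\ref{inv}) replaced by $F_+\le C$ and $F_-\le N-1-C$, the derivation of (\ref{tail}) and the analysis of the turning times are unchanged. The attendance is confined to $\{C,C+1\}$ within the mean time given in (\ref{main}). Since the initial configuration is arbitrary, the same bound governs the recovery after players enter or leave, or after $C$ changes.

This recovery is fast but not gentle. If a disturbance leaves $M+1$ settled players on one side, all of them switch at once. The resulting excess loss, summed over time, can be of order $N^2$, though by (\ref{decay}) its mean is no larger than that. Under frequent small disturbances the rule of Ref.~\cite{RMK} may therefore be preferable. Likewise, our cycle does not space each player's wins as evenly as that of Ref.~\cite{RD}.

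In summary, three internal states and a fair coin replace the loss (\ref{rmk}) by the exact optimum, remove the tuning to $N$, and reduce the time from linear to logarithmic. Neither the number of states nor the order of the time can be lowered. Open questions include the factor $\log\log N$ between (\ref{Tc}) and (\ref{Tclow}), and the behavior of the rule when players occasionally misread the outcome.

\begin{thebibliography}{99}
\bibitem{Arthur} W. B. Arthur, Am. Econ. Rev. {\bf 84}, 406 (1994).
\bibitem{CZ} D. Challet and Y.-C. Zhang, Physica A {\bf 246}, 407 (1997).
\bibitem{RMK} G. Reents, R. Metzler, and W. Kinzel, Physica A {\bf 299}, 253 (2001); cond-mat/0007351.
\bibitem{Challet} D. Challet, \emph{Competition between adaptive agents: from learning to collective efficiency and back}, cond-mat/0210319.
\bibitem{DSC} D. Dhar, V. Sasidevan, and B. K. Chakrabarti, Physica A {\bf 390}, 3477 (2011); arXiv:1102.4230.
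\bibitem{Biswas} S. Biswas, A. Ghosh, A. Chatterjee, T. Naskar, and B. K. Chakrabarti, Phys. Rev. E {\bf 85}, 031104 (2012); arXiv:1110.5222.
\bibitem{RD} H. Rajpal and D. Dhar, Games {\bf 9}, 27 (2018); arXiv:1802.06770.
\bibitem{Robbins} H. Robbins, Proc. Natl. Acad. Sci. USA {\bf 42}, 920 (1956).
\bibitem{Tsetlin} M. L. Tsetlin, \emph{Automaton Theory and Modeling of Biological Systems} (Academic Press, New York, 1973).
\bibitem{Hoare} C. A. R. Hoare, Commun. ACM {\bf 4}, 321 (1961).
\bibitem{Capetanakis} J. Capetanakis, IEEE Trans. Inf. Theory {\bf 25}, 505 (1979).
\bibitem{CF} L. Cigler and B. Faltings, J. Artif. Intell. Res. {\bf 47}, 441 (2013); arXiv:1402.0583.
\bibitem{Zheng} G. Zheng, W. Cai, G. Qi, J. Zhang, and L. Chen, arXiv:2312.14970.
\bibitem{AV} N. Alon and V. H. Vu, J. Combin. Theory Ser. A {\bf 79}, 133 (1997).
\bibitem{FJZ} A. Ferber, V. Jain, and Y. Zhao, \emph{On the number of Hadamard matrices via anti-concentration}, arXiv:1808.07222, Sec.~1.2.
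\bibitem{Halasz} G. Hal\'asz, Period. Math. Hungar. {\bf 8}, 197 (1977).
\end{thebibliography}

\end{document}
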